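\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,mathrsfs,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\C[[\hbar]]}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bpi}{\boldsymbol{\Pi}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\Xpi}{\mathbb{X}_{\bpi}}
\newcommand{\XB}{{}_{\bB}\mathbb{X}^{\vee}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\ \hfill $\Box$\par\medskip}
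\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\em #2} }

\begin{document}
\title{Fourier-Mukai duality for non-commutative tori,\\ fiber by fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Bassat, Block and Pantev extended Fourier-Mukai duality to the
Moyal quantization of a complex torus and a formal gerbe on the dual
torus. We give a short proof. Integration maps each composite of the
two transforms to a shift of the identity, and a Fourier series shows
that this map is an isomorphism on every derived fiber. Nakayama's
lemma then gives the equivalence for coherent modules, and hence for
their filtered colimits. Neither duality theory nor Mukai's theorem is
used. The original statement also covers arbitrary modules and
quasi-coherent modules. We show by examples that in these two cases
the transforms do not give equivalences.
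\end{abstract}

\tableofcontents

\section{Introduction}

A derived equivalence between two complex manifolds matches their
generalized deformations, but it need not respect the geometric type
of a deformation. The basic example is a $g$-dimensional complex torus
$X=V/\Lambda$ with dual torus $Y$. Here Mukai's transform \cite{mukai}
accounts for the identification
\[
H^{0}(X,\wedge^{2}T_{X})=\wedge^{2}V=H^{2}(Y,\cO_{Y}),
\]
which takes a Poisson structure $\bpi$ to a $B$-field $\bB$. The first
is tangent to the Moyal quantization $\Xpi$ of $X$, and the second to
a formal gerbe $\XB$ on $Y$. Ben-Bassat, Block and Pantev deformed the
Poincar\'e bundle to a sheaf on the product of these two objects. Let
$\Phi$ and $\Psi$ be the integral transforms defined by this sheaf and
by its dual. Their main theorem \cite[Theorem~5.2]{BBP} states that
\begin{equation}\label{eq:inversion}
\Phi\Psi\cong\op{id}[-g],\qquad \Psi\Phi\cong\op{id}[-g],
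\end{equation}
and that the transforms identify the derived categories of the two
sides. This is asserted for bounded, bounded above and unbounded
complexes, with coherent, quasi-coherent or arbitrary cohomology.

Our proof rests on the following observation. Multiplying a section of
one kernel by a section of the other and integrating over a torus
defines a morphism $\Phi\Psi F\to F[-g]$ for every complex $F$. Take
its derived fiber at a point. This commutes with direct images for
purely topological reasons, and it kills $\hbar$. The $\star$-product
and the gerbe disappear from the kernels, and what remains is the
cohomology of the classical Poincar\'e bundle, tensored with $F$. So
the morphism is an isomorphism on all derived fibers, whatever $F$ is.
When $F$ is coherent, so is $\Phi\Psi F$, and Nakayama's lemma
finishes the proof. The same argument treats $\Psi\Phi$.

The scope of the result differs from the printed statement, part of
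which is false. We prove the coherent case in full: for every
$(X,\bpi)$, for both composites, and for all three boundedness
conditions. The other two cases fail for every $(X,\bpi)$ with
$g\geq1$. Neither formula in \eqref{eq:inversion} holds for arbitrary
modules, and neither transform preserves quasi-coherence as it is
defined in \cite{BBP} (Proposition~\ref{prop:false}). In their place
we prove \eqref{eq:inversion} on derived fibers for arbitrary modules,
and we prove the whole theorem for filtered colimits of coherent
modules. On a Noetherian scheme these colimits would be exactly the
quasi-coherent sheaves.

The only deep theorem we quote is Grauert's, in its classical
commutative form. Three routine lemmas about sheaves of modules are
proved in the appendix.

\subsection*{Relation to other works}

The proof in \cite{BBP} computes one convolution of kernels by means
of a group law on a disjoint union of Moyal tori. It gets the other
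composite from the Bondal-Orlov criterion, which requires the
cohomology of quantum line bundles. The preservation of coherence is
referred, without details, to a functional-analytic version of
Grauert's theorem.

The shortest earlier argument known to us is due to Petit
\cite[Theorem~3.16 and the remark after it]{petit}. He shows that a
coherent quantized kernel gives an equivalence of bounded coherent
derived categories if its reduction modulo $\hbar$ does. This relies
on the finiteness, associativity and duality theorems of Kashiwara and
Schapira for convolutions of quantized kernels
\cite[3.2.1, 3.2.4, 3.3.3]{KS}. To apply it one also needs Mukai's
theorem for complex tori. Arinkin, Block and Pantev \cite{ABP} prove a
related general theorem over an Artinian base. We share with these
works the idea of reducing modulo $\hbar$. By reducing further, to a
point, we dispense with convolution of kernels, dualizing complexes,
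adjoints of the transforms, analytic base change, and the commutative
theorem itself. Step~3 of our proof is a case of
\cite[Theorem~1.6.4]{KS} and uses the notion of completeness
introduced there; we give a direct argument for it.

In the commutative case Liu \cite{liu} discovered that the analytic
inversion formula fails for arbitrary modules. He proved it for the
good sheaves of Kashiwara \cite{kashiwara}, together with a base change
theorem for such sheaves. Our use of good modules follows his, and to
the best of our recollection so does the use of a countable product in
Proposition~\ref{prop:false}(a). We know of no earlier source for
part (b) of that proposition.

Computing the cohomology of the Poincar\'e bundle by Fourier series is
classical; see \cite{kempf}, and \cite{block} for a non-commutative
version. Testing an integral transform at points goes back to
\cite{BO,bridgeland}. Non-formal versions of the duality, which concern
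different categories, are studied by Block \cite{block} and by
Antweiler and Block \cite{AB}.

\subsection*{Notation and terminology}

\begin{description}
\item[$X=V/\Lambda$] a complex torus of dimension $g\geq1$.
\item[$W$] the space of conjugate linear forms on $V$. We write
$\langle l,v\rangle=l(v)$, and $\bar l$ for the linear function
$v\mapsto\overline{\langle l,v\rangle}$.
\item[$Y=W/\Lambda^{\vee}$] the dual torus, where
$\Lambda^{\vee}=\{\xi\in W\mid
\op{Im}\langle\xi,\Lambda\rangle\subset\mathbb{Z}\}$.
\item[$p$, $q$] the first and second projections of $X\times Y$ or of
$X\times W$. Inside a tensor product we usually omit $p^{-1}$ and
$q^{-1}$. Tensor products are never completed.
\item[$dv$, $dl$] constant holomorphic volume forms on $X$ and $Y$.
\item[$\omega_{X}$, $\omega_{Y}$] the constant $(0,g)$-forms with
$\int_{X}dv\wedge\omega_{X}=\int_{Y}dl\wedge\omega_{Y}=1$.
\item[$\C_{x}$] the residue field at a point $x$, as a skyscraper
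sheaf.
\end{description}

\section{The commutative situation}\label{sec:classical}

We use three facts of complex analysis; see \cite{GR}. Higher direct
images of a coherent sheaf under a proper holomorphic map are coherent
(Grauert). On a complex manifold, a bounded complex with coherent
cohomology is locally quasi-isomorphic to a bounded complex of free
modules of finite rank. On a polydisc, $\cO$ has no higher cohomology.

For complex manifolds $S$ and $T$, let $\cE^{k}_{T}$ be the sheaf on
$S\times T$ of smooth $(0,k)$-forms along $T$ which depend
holomorphically on the point of $S$. By Dolbeault's lemma with
parameters, $(\cE^{\bullet}_{T},\bar\partial)$ resolves
$\cO_{S\times T}$. That lemma solves $\bar\partial$ on a neighborhood
which depends only on the domain of the given form, so
$\cE^{\bullet}_{T}[[\hbar]]$ resolves $\cO_{S\times T}[[\hbar]]$ as
well. These sheaves are modules over the smooth functions on $T$.
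Hence they compute direct images with proper support along
$S\times T\to S$.

The Poincar\'e bundle $P$ on $X\times Y$ has as local sections the
holomorphic functions $s(v,l)$ with
\[
s(v+\lambda,l)=e^{\pi\langle l,\lambda\rangle}s(v,l),\qquad
s(v,l+\xi)=e^{\pi\overline{\langle\xi,v\rangle}}s(v,l)
\]
for $\lambda\in\Lambda$ and $\xi\in\Lambda^{\vee}$. Write $P_{x}$ for
its restriction to $\{x\}\times Y$, and $P_{y}$ for its restriction to
$X\times\{y\}$.

\begin{lem}\label{lem:fourier}
Let $y\in Y$ and $L=(P\otimes p^{*}P_{y}^{-1})^{\pm1}$. Then
$R^{k}q_{*}L=0$ for $k\neq g$. The sheaf $R^{g}q_{*}L$ is supported at
$y$, and restriction to $X\times\{y\}$ maps its stalk isomorphically
onto $H^{g}(X,\cO_{X})=\C\,\omega_{X}$. The same holds with the roles
of $X$ and $Y$ interchanged.
\end{lem}
\pf Lift $y$ to $l_{0}\in W$ and use the coordinate $a=\pm(l-l_{0})$
on $W$. Identify $W$ with the constant $(0,1)$-forms on $X$. An
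$L$-valued form along $X$ can be written as
$e^{\pi\langle a,v\rangle}u(v,a)$, where $u$ is $\Lambda$-periodic
with values in $\wedge^{\bullet}W$. Expand
\[
u=\sum_{\xi\in\Lambda^{\vee}}u_{\xi}(a)\,
e^{\pi\langle\xi,v\rangle-\pi\overline{\langle\xi,v\rangle}}.
\]
The coefficients are the holomorphic functions $u_{\xi}$ which
decrease rapidly in $\xi$, locally uniformly in $a$. The operator
$\bar\partial$ acts by $u_{\xi}\mapsto\pi(a+\xi)\wedge u_{\xi}$.

We compute the stalk at a point $b\in W$. Choose a Hermitian product
on $W$, linear in the first variable. For $b+\xi\neq0$ let
$\iota_{\xi}$ be contraction with the functional $(\,\cdot\,,b+\xi)$.
Then
\[
h_{\xi}=\frac{\iota_{\xi}}{\pi\,(a+\xi,\,b+\xi)}
\]
is a contracting homotopy on the $\xi$-th mode. Suppose that $|a-b|$
is less than half the smallest non-zero value of $|b+\xi|$. Then
$|(a+\xi,b+\xi)|\geq\frac12|b+\xi|^{2}$, so the $h_{\xi}$ are
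holomorphic in $a$ and uniformly bounded. They therefore preserve
rapid decrease, and together they contract all modes with $\xi\neq-b$.

Thus the stalk is acyclic unless $b\in\Lambda^{\vee}$, that is, unless
$b$ lies over $y$. At $b=0$ only the zero mode is left. It is the
Koszul complex $(\cO_{W,0}\otimes\wedge^{\bullet}W,\ \pi a\wedge)$,
whose cohomology is $\wedge^{g}W=\C\,\omega_{X}$ in degree $g$, by
evaluation at $a=0$.

Finally, the pairing $\overline{\langle l,v\rangle}$ exhibits $X$ as
the dual of $Y$, and the description of $P$ is symmetric under this
exchange. \epf

\section{The Moyal torus and its dual gerbe}

We recall the objects constructed in \cite[Section~3]{BBP}.

\subsection{The Moyal torus}

In linear coordinates on $V$ the bracket of $\bpi$ is
$\{f,f'\}=\sum\Pi^{ij}\partial_{i}f\,\partial_{j}f'$, with a constant
skew matrix $\Pi^{ij}$. The Moyal product $f\star f'$ is obtained by
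applying $\exp(\hbar\sum\Pi^{ij}\partial_{i}\otimes\partial_{j})$ to
$f\otimes f'$ and multiplying the two factors. Put
\[
\sA=(\cO_{X}[[\hbar]],\star),\qquad \sB=\cO_{Y}[[\hbar]],\qquad
\sC=(\cO_{X\times Y}[[\hbar]],\star).
\]
In $\sC$ the product differentiates only along $X$, so $\sB$ is
central. The non-commutative torus is $\Xpi=(X,\sA)$.

For a linear function $\alpha$ on $V$, let $D_{\alpha}$ be the
constant vector field $\{\,\cdot\,,\alpha\}$. The definition gives
$f\star e^{\alpha}=e^{\alpha}\,e^{\hbar D_{\alpha}}f$ and
$e^{\alpha}\star f=e^{\alpha}\,e^{-\hbar D_{\alpha}}f$. Hence, for
linear $\alpha$ and $\beta$,
\begin{equation}\label{eq:exp}
e^{\alpha}\star e^{\beta}=e^{\hbar\{\alpha,\beta\}}e^{\alpha+\beta},
\qquad
e^{-\alpha}\star f\star e^{\alpha}=e^{2\hbar D_{\alpha}}f.
\end{equation}

\subsection{The gerbe}

Put $\bB(\xi,\xi')=\{\bar\xi,\bar\xi'\}$, and let $\bG$ be
$\Lambda^{\vee}\times\Ch^{\times}$ with the group law
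\[
(\xi,z)(\xi',z')=\bigl(\xi+\xi',\ zz'e^{\hbar\pi^{2}\bB(\xi',\xi)}\bigr).
\]
It acts on $W$ through translations by $\Lambda^{\vee}$. The gerbe
$\XB$ is the quotient of $(W,\cO_{W}[[\hbar]])$ by $\bG$.

By a {\em sheaf of weight $k$} on $Y$, or on $X\times Y$, we mean a
$\bG$-equivariant sheaf of $\Ch$-modules on $W$, or on $X\times W$, on
which $(0,z)$ acts as $z^{k}$. Modules of weight $k$ on $\XB$ are
$\sB$-modules of weight $k$. Weights add under tensor product, and are
preserved by $q^{-1}$ and $Rq_{*}$. A sheaf of weight zero descends to
an ordinary sheaf, and we apply $Rp_{*}$ only in weight zero.

The cocycle defining $\bG$ is trivial modulo $\hbar$. So on a sheaf
killed by $\hbar$, the elements $(\xi,1)$ define an action of
$\Lambda^{\vee}$. We use this to identify such sheaves, in any given
weight, with ordinary sheaves.

\section{The Poincar\'e sheaf and two traces}

For $\gamma=(\xi,z)\in\bG$ put $E_{\gamma}=ze^{\pi\bar\xi}$. By
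\eqref{eq:exp} we have
$E_{\gamma'}\star E_{\gamma}=E_{\gamma\gamma'}$. Also
$E_{\gamma}(v+\lambda)=e^{\pi\langle\xi,\lambda\rangle}E_{\gamma}(v)$,
because $\op{Im}\langle\xi,\lambda\rangle$ is an integer.

Let $\sP$ and $\sQ$ be the sheaves on $X\times W$ of local sections
$s$ and $t$ of $\cO_{V\times W}[[\hbar]]$ satisfying, respectively,
\[
s(v+\lambda,l)=e^{\pi\langle l,\lambda\rangle}s(v,l),\qquad
t(v+\lambda,l)=e^{-\pi\langle l,\lambda\rangle}t(v,l).
\]
The two identities for $E_{\gamma}$ show that
\begin{equation}\label{eq:action}
(\gamma s)(v,l)=s(v,l-\xi)\star E_{\gamma},\qquad
(\gamma t)(v,l)=E_{\gamma}^{-1}\star t(v,l-\xi)
\end{equation}
are actions of $\bG$. In this way $\sP$ is a left $\sC$-module of
weight $1$, and $\sQ$ is the dual right $\sC$-module, of weight $-1$.
Both are locally free of rank one, and they reduce modulo $\hbar$ to
$P$ and $P^{-1}$. The factor of automorphy of $\sP$ is
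$e^{\pi\langle l+\xi,\lambda\rangle}E_{\gamma}$, so it is the
Poincar\'e sheaf of \cite[Section~4.2]{BBP}.

Let $\sC'$ be the sheaf $\cO_{X\times W}[[\hbar]]$ with the weight zero
action
$\gamma f=E_{\gamma}^{-1}\star f(v,l-\xi)\star E_{\gamma}$. By
\eqref{eq:action}, the $\star$-product gives equivariant maps
\begin{equation}\label{eq:pairings}
\sP\otimes_{\sB}\sQ\longrightarrow\sC,\qquad
\sQ\otimes_{\sA}\sP\longrightarrow\sC'.
\end{equation}
The first is a map of $\sA$-bimodules and the second is $\sB$-linear.
Modulo $\hbar$, each is the evaluation pairing of $P$ and $P^{-1}$ with
values in $\cO_{X\times Y}$.

\begin{lem}\label{lem:trace}
In the derived categories of $\sA$-bimodules and of $\sB$-modules
there are morphisms
\[
\op{tr}:Rp_{*}\sC\to\sA[-g],\qquad \op{tr}':Rq_{*}\sC'\to\sB[-g]
\]
which send the classes of $\omega_{Y}$ and $\omega_{X}$ to $1$.
\end{lem}
\pf Compute the direct images with $\cE_{Y}^{\bullet}[[\hbar]]$ and
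$\cE_{X}^{\bullet}[[\hbar]]$. In the top degree $g$ put
\[
\op{tr}(\eta)=\int_{Y}dl\wedge\eta,\qquad
\op{tr}'(\eta)=\int_{X}dv\wedge\eta.
\]
These are maps of complexes by Stokes' theorem. The first is a
bimodule map, since $\star$ differentiates only in $v$. The second is
$\sB$-linear, and we must see that it is equivariant. By
\eqref{eq:exp}, $\gamma$ acts on $\sC'$ by translation in $l$ followed
by $e^{2\hbar D}$, where $D=D_{\pi\bar\xi}$ is a constant vector field
on $X$. The same formula defines the action on
$\cE_{X}^{\bullet}[[\hbar]]$. Since $\int_{X}dv\wedge D\eta=0$ for
every $\eta$, the operator $e^{2\hbar D}$ does not change the
integral. \epf

\section{The equivalence of categories}

\subsection{Categories of modules}

Let $\D(\Xpi)$ be the derived category of left $\sA$-modules, and
$\D(\XB,-1)$ that of $\sB$-modules of weight $-1$. A superscript
$*\in\{\varnothing,-,b\}$ means unbounded, bounded above or bounded.

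The sheaves of rings $\sA$, $\sB$ and $\sC$ are coherent and have left
and right Noetherian stalks. This holds for $\cO[[\hbar]]$ with any
$\star$-product on any complex manifold \cite[Theorem~1.2.5]{KS}. A
module is thus coherent if and only if it is locally finitely
presented. The stalks are local rings with residue field $\C$, since a
section which is invertible modulo $\hbar$ is invertible.

\begin{defn}
A module is {\em good} if it is a filtered colimit of coherent modules.
The subscripts $c$ and $gd$ denote the full subcategories of complexes
with coherent and with good cohomology sheaves.
\end{defn}

These subcategories are triangulated (Lemma~\ref{lem:good}). The
sheaves $\sP$, $\sQ$, $\sC$ and $\sC'$ are flat over each of the rings
$\sA$, $\sB$ over which we tensor them (Lemma~\ref{lem:local}). So the
transforms of \cite{BBP} are
\[
\begin{aligned}
\Phi&:\D(\XB,-1)\to\D(\Xpi), &\Phi G&=Rp_{*}(\sP\otimes_{\sB}G),\\
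\Psi&:\D(\Xpi)\to\D(\XB,-1), &\Psi F&=Rq_{*}(\sQ\otimes_{\sA}F).
\end{aligned}
\]
Since $X$ and $Y$ are compact manifolds, $Rp_{*}$ and $Rq_{*}$ satisfy
the projection formula for arbitrary complexes of modules
(Lemma~\ref{lem:projection}). This is a topological fact, which
involves only the inverse images $p^{-1}$ and $q^{-1}$.

The {\em derived fiber} of $F$ at $x\in X$ is $\C_{x}\Lo_{\sA}F$. That
of $G$ at $y\in Y$ is $\C_{y}\Lo_{\sB}G$, where $\C_{y}$ is given
weight $1$.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\bpi$ be a holomorphic Poisson structure on a complex torus $X$
of dimension $g$. There are morphisms of triangulated functors
\[
\epsilon:\Phi\Psi\to\op{id}_{\D(\Xpi)}[-g],\qquad
\epsilon':\Psi\Phi\to\op{id}_{\D(\XB,-1)}[-g]
\]
with the following properties.
\begin{itemize}
\item[{\bf (a)}] For every complex of modules they induce isomorphisms
on all derived fibers.
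\item[{\bf (b)}] For $*\in\{\varnothing,-,b\}$ the transforms preserve
the categories $\D^{*}_{c}$, and $\epsilon$, $\epsilon'$ are
isomorphisms on them. Thus $\Phi$ and $\Psi[g]$ are inverse
equivalences between $\D^{*}_{c}(\XB,-1)$ and $\D^{*}_{c}(\Xpi)$.
\item[{\bf (c)}] The same holds for the categories $\D^{*}_{gd}$.
\end{itemize}
\end{thm}
\pf We construct the morphisms, compute their fibers, and then impose
finiteness.

\step{1}{The morphisms.} Define $\epsilon_{F}$ as the composite
\begin{equation}\label{eq:eps}
\begin{split}
Rp_{*}\bigl(\sP\otimes_{\sB}q^{-1}Rq_{*}(\sQ\otimes_{\sA}F)\bigr)
&\longrightarrow Rp_{*}(\sP\otimes_{\sB}\sQ\otimes_{\sA}F)\\
&\longrightarrow Rp_{*}(\sC\otimes_{\sA}F)\cong(Rp_{*}\sC)\Lo_{\sA}F\\
&\longrightarrow F[-g].
\end{split}
\end{equation}
The arrows are the canonical map $q^{-1}Rq_{*}\to\op{id}$, the first
pairing in \eqref{eq:pairings}, and $\op{tr}$. The isomorphism is the
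projection formula. Define $\epsilon'_{G}$ in the same way from
$p^{-1}Rp_{*}\to\op{id}$, the second pairing, and $\op{tr}'$.

\step{2}{The fibers.} Fix $x\in X$, and let $i$ be the inclusion of
$\{x\}\times Y$ in $X\times Y$. By flatness
\[
\C_{x}\Lo_{\sA}\sP=i_{*}P_{x},\qquad
\C_{x}\Lo_{\sA}\sC=i_{*}\cO_{Y},
\]
and
\[
L:=P_{x}\Lo_{\sB}\sQ=q^{*}P_{x}\otimes P^{-1}
\]
is an ordinary line bundle on $X\times Y$. Let
$\op{res}:L\to i_{*}\cO_{Y}$ be the restriction map.

Apply $\C_{x}\Lo_{\sA}-$ to \eqref{eq:eps}, and move it inside
$Rp_{*}$ by the projection formula. The first two arrows become
\[
\begin{split}
R\Gamma\bigl(Y,\,P_{x}\Lo_{\sB}Rq_{*}(\sQ\otimes_{\sA}F)\bigr)
&\longrightarrow R\Gamma\bigl(Y,\,i^{-1}(L\Lo_{\sA}F)\bigr)\\
&\longrightarrow R\Gamma\bigl(X\times Y,\,i_{*}\cO_{Y}\Lo_{\sA}F\bigr).
\end{split}
\]
The projection formula for $q$ identifies the first term with
$R\Gamma(X\times Y,L\Lo_{\sA}F)$. The first arrow then takes germs
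along $\{x\}\times Y$. The second evaluates a germ of a section of $L$
on $\{x\}\times Y$, since the pairing reduces to the evaluation pairing
modulo $\hbar$. So their composite is induced by $\op{res}$.

Now take $F$ outside $Rp_{*}$, again by the projection formula. We find
that the fiber of $\epsilon_{F}$ at $x$ is
$R\Gamma(X,\theta\Lo_{\sA}F)$, where
\[
\theta:\ Rp_{*}L\xrightarrow{\ \op{res}\ }Rp_{*}i_{*}\cO_{Y}
=\C_{x}\Lo_{\sA}Rp_{*}\sC\xrightarrow{\ 1\otimes\op{tr}\ }\C_{x}[-g]
\]
is a morphism in the derived category of right $\sA$-modules which does
not depend on $F$. By Lemma~\ref{lem:fourier}, $Rp_{*}L$ has cohomology
only in degree $g$, and $\op{res}$ maps it isomorphically onto the
skyscraper $\C\,\omega_{Y}$ at $x$. By Lemma~\ref{lem:trace},
$1\otimes\op{tr}$ sends $\omega_{Y}$ to $1$. So $\theta$ is an
isomorphism, and hence so is the fiber of $\epsilon_{F}$.

For $\epsilon'$ and $y\in Y$, let $i$ be the inclusion of
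$X\times\{y\}$. Then
\[
\C_{y}\Lo_{\sB}\sQ=i_{*}P_{y}^{-1},\qquad
\C_{y}\Lo_{\sB}\sC'=i_{*}\cO_{X},\qquad
P_{y}^{-1}\Lo_{\sA}\sP=p^{*}P_{y}^{-1}\otimes P,
\]
in weights $0$, $1$ and $1$. The argument applies with $p$ and $q$
interchanged, and every complex to which it applies $Rp_{*}$ or
$R\Gamma$ has weight zero. This proves (a).

\step{3}{The transforms preserve $\D^{b}_{c}$.} Following
\cite[Section~1.5]{KS}, call a complex $N$ of sheaves of $\Ch$-modules
{\em complete} if $R\mathcal{H}om_{\Ch}(\C((\hbar)),N)=0$. The derived
sections of this complex over an open set $U$ are the homotopy limit of
\[
\cdots\xrightarrow{\ \hbar\ }R\Gamma(U,N)
\xrightarrow{\ \hbar\ }R\Gamma(U,N).
\]
So completeness can be checked on a basis of open sets, and is
preserved by cones and by derived direct images. The sheaf
$\cO[[\hbar]]$ is complete, because the Dolbeault resolution gives
$R\Gamma(U,\cO[[\hbar]])=\cO(U)[[\hbar]]$ on a polydisc. The cohomology
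of a homotopy limit surjects onto the limit of the cohomology groups.
Hence, for complete $N$,
\begin{equation}\label{eq:nak}
\text{if $\hbar$ is surjective on $H^{n}(U,N)$, then $H^{n}(U,N)=0$.}
\end{equation}

Let $F$ be a coherent $\sA$-module, and view $N=\Psi F$ as a complex on
$W$. Locally $F$ has a finite free resolution
(Lemma~\ref{lem:local}), and $\sQ$ is locally $\cO[[\hbar]]$. So
$\sQ\otimes_{\sA}F$ is complete, and hence so is $N$. The same
resolutions show that $P^{-1}\Lo_{\sA}F$ is a bounded complex of
$\cO$-modules with coherent cohomology. By Grauert's theorem so is
\[
\overline{N}:=\cO_{W}\Lo_{\sB}N=Rq_{*}(P^{-1}\Lo_{\sA}F).
\]
On a small polydisc $U$ we may therefore represent $\overline{N}$ by a
bounded complex $M^{\bullet}$ of free $\cO$-modules of finite rank.

We claim that any complete complex $N$ of $\sB$-modules on $U$ with
such a reduction lies in $\D^{b}_{c}$. We use the triangle
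$N\xrightarrow{\hbar}N\to\overline{N}$, and induction on the number of
non-zero terms of $M^{\bullet}$. If there are none, then $N=0$ by
\eqref{eq:nak}, applied to all open subsets of $U$. Otherwise let
$M^{n}=\cO^{r}$ be the top term. Since $U$ is a polydisc,
$H^{n+1}(U,\overline{N})=0$. Then $H^{n+1}(U,N)=0$ by \eqref{eq:nak},
and so $H^{n}(U,N)\to H^{n}(U,\overline{N})$ is surjective. Lift the
classes of the basis of $M^{n}$. This gives a morphism
$\sB^{r}[-n]\to N$ which reduces to the inclusion
$M^{n}[-n]\to M^{\bullet}$. Its cone is complete, and has the shorter
reduction $M^{\bullet}/M^{n}[-n]$. So the cone lies in $\D^{b}_{c}$,
and hence so does $N$.

The commutativity of $\sB$ was not used, and the same argument applies
to $\Phi G$ for a coherent module $G$. By truncation both transforms
preserve $\D^{b}_{c}$.

\step{4}{Coherent modules.} Let $F$ be a coherent module. The cone of
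$\epsilon_{F}$ lies in $\D^{b}_{c}$ by Step~3, and all its derived
fibers vanish by Step~2. If it had a top non-zero cohomology sheaf $H$,
we would get $\C_{x}\otimes_{\sA}H=0$ for all $x$, against Nakayama's
lemma. So $\epsilon_{F}$ is an isomorphism. Likewise $\epsilon'_{G}$ is
an isomorphism for a coherent module $G$.

\step{5}{Colimits and unbounded complexes.} By
Lemma~\ref{lem:projection}, each transform is computed by a complex of
exact functors, placed in degrees $0,\dots,2g$, which commute with
filtered colimits. So the cohomology sheaves of the transforms and of
their composites commute with filtered colimits of modules. By Steps~3
and~4, the transform of a good module has good cohomology, and
$\epsilon$, $\epsilon'$ are isomorphisms on good modules.

Truncation triangles extend these statements, in both the coherent and
the good case, to bounded complexes. The bound on the degrees shows
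that the transforms preserve $\D^{b}$ and $\D^{-}$. It also shows that
any one cohomology sheaf of $\Psi F$ or $\Phi\Psi F$ depends only on a
bounded truncation of $F$, and similarly for $G$. So the statements
hold for unbounded complexes too. This proves (b) and (c). \epf

\subsection{Remarks on larger categories}

In \cite[Definition~5.1]{BBP} an $\sA$-module is called quasi-coherent
if every point has a Noetherian compact Stein neighborhood $K$ on which
the module is $\sA|_{K}\otimes_{\sA(K)}M$ for some $\sA(K)$-module $M$.
The definition over $\sB$ is the same. In particular, each stalk of
such a module is generated by the sections over a single neighborhood.

\begin{prop}\label{prop:false}
Let $g\geq1$ and let $\bpi$ be arbitrary.
\begin{itemize}
\item[{\bf (a)}] Neither $\Psi\Phi$ nor $\Phi\Psi$ is isomorphic to
$\op{id}[-g]$ on the bounded derived category of all modules.
\item[{\bf (b)}] Each of $\Phi$ and $\Psi$ takes some quasi-coherent
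module to a complex whose cohomology is not quasi-coherent.
\end{itemize}
\end{prop}
\pf The examples are killed by $\hbar$. On such modules the kernels
reduce to $P^{\pm1}$ and the two tori play symmetric roles, so in each
part we treat one direction.

{\bf (a)} Let $G=\prod_{n\in\mathbb{N}}\cO_{Y}$, with projections
$\op{pr}_{n}$. Let $G'=\C^{\mathbb{N}}\otimes_{\C}\cO_{Y}$, and let
$j:G'\to G$ be the natural map. The components of a germ in the image
of $j$ span a finite dimensional space. The sequence of powers of a
local coordinate does not have this property, so $j$ is not surjective.

By Lemma~\ref{lem:fourier} we have $\Phi\cO_{Y}=\C_{0}[-g]$, and hence
$\Phi G'=\C^{\mathbb{N}}\otimes_{\C}\C_{0}[-g]$. Direct image from a
point is a right adjoint on derived categories. So the maps
$\Phi(\op{pr}_{n}j)$ exhibit $\Phi G'$ as a product of copies of
$\Phi\cO_{Y}$. There is therefore a morphism $\rho:\Phi G\to\Phi G'$
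with $\Phi(\op{pr}_{n}j)\rho=\Phi(\op{pr}_{n})$ for all $n$. If
$\Psi\Phi\cong\op{id}[-g]$, then $\Psi\rho$ gives a map of sheaves
$\sigma:G\to G'$ with $\op{pr}_{n}j\sigma=\op{pr}_{n}$ for all $n$.
Then $j\sigma=\op{id}$, a contradiction.

{\bf (b)} Let $\varpi:V\to X$ be the covering map and put
$F=\varpi_{!}\cO_{V}$. Locally $F$ is a direct sum of copies of
$\sA/\hbar\sA$, so it is quasi-coherent. The pullback of $P$ to
$V\times W$ is trivial. Hence $\Psi F=Rf_{!}\cO_{V\times W}$, where
$f:V\times W\to W$ is the projection. Its cohomology in degree $g$ is
\[
H=\op{coker}\bigl(\bar\partial:f_{!}\cE_{V}^{g-1}\to f_{!}\cE_{V}^{g}\bigr).
\]
Choose linear coordinates $v_{i}$ on $V$ and $l_{i}$ on $W$. By Stokes'
theorem the moments $m_{n}(\eta)=\int_{V}v_{1}^{n}\,dv\wedge\eta$, for
$n\geq0$, define $\cO_{W}$-linear maps $H\to\cO_{W}$.

Suppose that $H$ is quasi-coherent. Then its stalk at $0$ is generated
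by $H(U)$ for some polydisc $U$ centered at $0$. Choose $c\neq0$ such
that the hyperplane $l_{1}=c$ meets $U$, and put
$u=\exp(1/(l_{1}-c))$. Choose a $(0,g)$-form $\beta$ on $V$, with
compact support in $\{|v_{1}|>|u(0)|+1\}$, such that $dv\wedge\beta$
has integral $1$ and is invariant under rotations of $v_{1}$. For $l$
near $0$ the form
\[
\eta=\frac{v_{1}}{v_{1}-u(l)}\,\beta
=\sum_{k\geq0}u(l)^{k}v_{1}^{-k}\beta
\]
defines a germ of a section of $H$, and $m_{n}(\eta)=u^{n}$.

Write this germ as $\sum_{i=1}^{r}f_{i}\eta_{i}$, with
$f_{i}\in\cO_{W,0}$ and $\eta_{i}\in H(U)$. Then
$u^{n}=\sum_{i}f_{i}\,m_{n}(\eta_{i})$ for all $n$. So the germs
$1,u,\dots,u^{r}$ are linearly dependent over the domain $\cO(U)$. The
relation $a_{d}u^{d}+\dots+a_{0}=0$, with $a_{d}\neq0$, continues to
the connected set $U\setminus\{l_{1}=c\}$. There $a_{d}u$ satisfies a
monic equation over $\cO(U)$, so it is locally bounded near the
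hyperplane. Thus $u$ is meromorphic on $U$, which is false. \epf

In \cite{BBP} the kernel of $\Phi\Psi$ is computed with a completed
tensor product, whereas the composite functor involves the ordinary
one. This replacement is not valid for arbitrary modules.
Proposition~\ref{prop:false} concerns the transforms $\Phi$ and $\Psi$;
we make no claim about equivalences of the larger categories given by
unrelated functors.

\appendix

\section{Three lemmas on sheaves of modules}

These facts are standard; compare \cite[Chapter~1]{KS},
\cite[Chapter~II]{KSsheaves} and \cite{kashiwara}. Derived tensor
products of unbounded complexes are formed with $K$-flat resolutions
\cite{spaltenstein}.

\begin{lem}\label{lem:local}
A coherent module over $\sA$ or $\sB$ locally has a finite resolution
by free modules of finite rank. The sheaf $\sC$ is flat over $\sA$ and
over $\sB$, on either side.
\end{lem}
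\pf Let $A$ be a stalk of $\sA$ or $\sB$. Its residue field has finite
projective dimension over the regular ring $A/\hbar A$, and hence over
$A$. So the minimal free resolution of a finitely generated $A$-module
is finite. By coherence it extends to a neighborhood.

Let $C$ be a stalk of $\sC$ above $A$. For a finitely generated left
$A$-module $N$ put $T(N)=\op{Tor}_{1}^{A}(C,N)$, a finitely generated
$C$-module. If $\hbar N=0$, then
$T(N)=\op{Tor}_{1}^{A/\hbar A}(C/\hbar C,N)=0$, since a projection of
complex manifolds is flat. So $T$ vanishes on modules killed by a power
of $\hbar$. If $\hbar$ is injective on $N$, then $T(N)/\hbar T(N)$
embeds in $T(N/\hbar N)=0$, and $T(N)=0$ by Nakayama's lemma. Every $N$
is an extension of modules of these two kinds. Right modules are
treated in the same way. \epf

\begin{lem}\label{lem:projection}
Let $f:S\times T\to S$ be a projection of manifolds with $T$ compact,
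and let $\Omega^{\bullet}$ be the sheaf-theoretic inverse image of the
smooth complex de Rham complex of $T$.
\begin{itemize}
\item[{\bf (a)}] For any complex $M$ of sheaves of vector spaces,
$Rf_{*}M=f_{*}(M\otimes_{\C}\Omega^{\bullet})$. Each functor
$f_{*}(-\otimes_{\C}\Omega^{k})$ is exact and commutes with filtered
colimits.
\item[{\bf (b)}] Let $\sR$ be a sheaf of $\C$-algebras on $S$. For
complexes $N$ of right $\sR$-modules and $M$ of left
$f^{-1}\sR$-modules, the natural map
\[
N\Lo_{\sR}Rf_{*}M\longrightarrow
Rf_{*}(f^{-1}N\Lo_{f^{-1}\sR}M)
\]
is an isomorphism. The same holds with left and right interchanged.
\end{itemize}
\end{lem}
\pf The stalk of $f_{*}(M\otimes\Omega^{k})$ at $s$ is
$\Gamma(T,M|_{\{s\}\times T}\otimes\Omega^{k}_{T})$, the sections of a
fine sheaf on a compact space. This is exact in $M$ and commutes with
filtered colimits. By the Poincar\'e lemma $M\otimes\Omega^{\bullet}$
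is a resolution of $M$ by $f_{*}$-acyclic sheaves. It computes
$Rf_{*}M$ even for unbounded $M$, since $f_{*}$ has finite
cohomological dimension. This proves (a).

For modules $N$ and $M$ consider the obvious map
\[
N\otimes_{\sR}f_{*}(M\otimes\Omega^{k})\longrightarrow
f_{*}(f^{-1}N\otimes_{f^{-1}\sR}M\otimes\Omega^{k}).
\]
At $s$, both sides are right exact functors of $N_{s}$ which commute
with direct sums, and they agree for $N_{s}=\sR_{s}$. So the map is an
isomorphism. Applying it to a $K$-flat complex $N$ gives (b). \epf

Since this isomorphism is given by the obvious map of complexes, it
respects further module structures and actions of $\bG$. It commutes
with passing to germs, and its left and right versions commute with
each other. These are the compatibilities used in Steps~1 and~2.

\begin{lem}\label{lem:good}
Good $\sA$-modules, and good $\sB$-modules of a fixed weight, are
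closed under kernels, cokernels and extensions.
\end{lem}
\pf For coherent $M$ the functors $\op{Ext}^{k}(M,-)$ commute with
filtered colimits. Indeed the sheaves $\mathcal{E}xt^{k}(M,-)$ do so by
Lemma~\ref{lem:local}, and so does cohomology on the compact spaces $X$
and $Y$. By the case $k=0$, the colimit functor from ind-objects of the
category of coherent modules to all modules is fully faithful. It is
also exact and preserves filtered colimits. So good modules are closed
under kernels, cokernels and filtered colimits.

Now let $M_{\alpha}$ and $N_{\beta}$ be filtered systems of coherent
modules. An extension of $\varinjlim M_{\alpha}$ by
$\varinjlim N_{\beta}$ is the colimit of its pullbacks to the
$M_{\alpha}$. By the case $k=1$, each pullback is induced from an
extension of $M_{\alpha}$ by some $N_{\beta}$. It is then the colimit
of the induced extensions by the $N_{\beta'}$ with $\beta'\geq\beta$,
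and these are coherent. \epf

\end{document}
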